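\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\RCDst}{\mathsf{RCD}^*}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{Maximal Volume Entropy Rigidity for $\RCDst$ Spaces\\ without Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact $\RCDst(-(N-1),N)$ space has volume entropy at most $N-1$, and equality forces its universal cover to be hyperbolic $N$-space. We give a short proof of this theorem of Connell, Dai, N\'u\~nez-Zimbr\'on, Perales, Su\'arez-Serrato and Wei. It uses no flows, warped products or tangent cones. Instead, we find the coordinate functions of the hyperboloid model among the solutions of $\Delta f=Nf$ on the universal cover.
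\end{abstract}

\maketitle

\section{Introduction}

The volume entropy of a compact space is the exponential rate at which balls in its universal cover gain volume. For a closed Riemannian $n$-manifold with $\mathrm{Ric}\ge-(n-1)$ it is at most $n-1$. Ledrappier--Wang \cite{LW} proved that only hyperbolic manifolds attain this value, and Liu \cite{Liu} gave a short proof. Chen--Rong--Xu \cite{CRX} made the result quantitative, and Jiang \cite{Jia} extended it to Alexandrov spaces.

The same question can be asked for $\RCDst(K,N)$ spaces, which have Ricci curvature at least $K$ and dimension at most $N$ in a synthetic sense. By Mondino--Wei \cite{MW}, such a space $(X,d,m)$ has a universal cover $(\tilde X,\tilde d,\tilde m)$. For compact $X$ and any $o\in\tilde X$ one sets
\[
h(X)=\limsup_{R\to\infty}\frac1R\log\tilde m(B(o,R)).
\]
Our purpose is to give a simpler proof of the main theorem of Connell, Dai, N\'u\~nez-Zimbr\'on, Perales, Su\'arez-Serrato and Wei.

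\begin{thm}[{\cite[Theorem 1.1]{CDNPSW}}]\label{thm-main}
Let $(X,d,m)$ be a compact $\RCDst(-(N-1),N)$ space, where $1<N<\infty$. Then $h(X)\le N-1$. Equality holds exactly when $N$ is an integer and $(\tilde X,\tilde d,\tilde m)$ is isomorphic to $(\HH^N,d_{\HH^N},a\mathcal H^N)$ for some $a\in(0,\infty)$.
\end{thm}

Here $\mathcal H^N$ is the Hausdorff measure, and an isomorphism is a measure preserving isometry.

The proof in \cite{CDNPSW} first builds a Busemann function $u$ on $\tilde X$ with $|\nabla u|=1$ and $\Delta u=N-1$. Most of the work then goes into showing that $\tilde X$ splits as $\RR\times_{e^t}X'$, with $X'$ an $\RCDst(0,N)$ space. This requires the Regular Lagrangian Flow of $\nabla u$ and Sobolev calculus on warped products. Finally, the structure theory of Mondino--Naber \cite{MN} provides a Euclidean tangent cone of $X'$, and deck transformations are used to identify $\tilde X$. Gigli--Marconi \cite{GM} have since placed the splitting step within a general principle, which is also proved by means of the flow.

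We bring in the deck group earlier, and then no splitting is needed. Everything after the construction of $u$ is replaced by the following statement, applied to $f_*=e^u$.

\begin{thm}\label{thm-key}
Let $(Y,d,m)$ be an $\RCDst(-(N-1),N)$ space, $1<N<\infty$, on which a discrete group $G$ acts properly and cocompactly by isomorphisms. Suppose that some locally Lipschitz function $f_*>0$ satisfies $\Delta f_*=Nf_*$ and $|\nabla f_*|=f_*$. Then $N$ is an integer and $(Y,d,m)$ is isomorphic to $(\HH^N,d_{\HH^N},a\mathcal H^N)$ for some $a\in(0,\infty)$.
\end{thm}

Here is the strategy. Let $V$ be the set of solutions of $\Delta f=Nf$ for which $Q(f)=f^2-|\nabla f|^2$ is constant. On the hyperboloid these are the restrictions of linear functions, and $Q$ is the Minkowski form. In general, Bochner's inequality shows that $V$ is a vector space and that $Q$ is a quadratic form on it. The strong maximum principle gives $\dim V\le N+1$, together with a formula for the distance when equality holds. The divergence theorem on the compact quotient shows that $Q$ is Lorentzian and that equality does hold. An orthonormal basis of $V$ then maps $Y$ isometrically onto the hyperboloid.

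Several ingredients are adapted from earlier work. The construction of $f_*$ follows the idea of Liu \cite{Liu}, also used in \cite{Jia,CDNPSW}: find balls where Laplacian comparison is almost sharp and translate them back. We locate these balls with an exponential weight, in the spirit of \cite{LW}. Applying Bochner's inequality to products is Bakry's self-improvement argument \cite{Bak}, used on $\RCD$ spaces in \cite{Sav,Ket,CDNPSW}. On a smooth manifold, the solutions of $\mathrm{Hess}\,f=fg$, their quadratic form, and the case of maximal dimension were studied by Tashiro \cite{Tas}, He--Petersen--Wylie \cite{HPW} and Wu--Ye \cite{WY}, through warped products. Maps to the sphere by eigenfunctions play a similar role in positive curvature \cite{Pet}. The contribution of this paper is the direct determination of $\dim V$ and of the distance, in Propositions \ref{prop-dim} and \ref{prop-lorentz}. The splitting theorem of \cite{CDNPSW} also applies without a group action; we neither use nor reprove it.

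Section \ref{sec-prelim} states the general facts that we quote. Section \ref{sec-busemann} constructs $f_*$, and Section \ref{sec-V} studies $V$. Both theorems are proved in Section \ref{sec-proof}.

\section{Preliminaries}\label{sec-prelim}

Throughout, $1<N<\infty$ and $(Y,d,m)$ is an $\RCDst(-(N-1),N)$ space which is not a point. As usual, $m$ has full support. Thus $Y$ is proper and geodesic. The conditions $\RCDst$ and $\RCD$ are equivalent \cite{CaMi,Li}, so we quote results stated for either.

\subsection{Calculus on metric measure spaces}

We refer to \cite{Gig,GP} for first order calculus, and write $\Gamma(u,v)=\langle\nabla u,\nabla v\rangle$ and $\Gamma(u)=|\nabla u|^2$. Identities involving gradients hold $m$-a.e. For $u\in W^{1,2}_{loc}$, the Laplacian $\Delta u$ is the functional
\[
\varphi\mapsto-\int\Gamma(\varphi,u)\dd m
\]
on the space $\Lip_c$ of compactly supported Lipschitz functions. Such functionals can be multiplied by locally Lipschitz functions, and the nonnegative ones are Radon measures. We identify a locally integrable function $g$ with $gm$.

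If $u=(u_1,\dots,u_k)$ is locally Lipschitz and $\psi$ is smooth near its range, then
\begin{equation}\label{eq-chain}
\Delta(\psi\circ u)=\sum_i\partial_i\psi(u)\,\Delta u_i+\sum_{i,j}\partial_i\partial_j\psi(u)\,\Gamma(u_i,u_j).
\end{equation}
The Leibniz rule $\Delta(uv)=u\Delta v+v\Delta u+2\Gamma(u,v)$ also holds when $v\in W^{1,2}_{loc}$ and $u$ is locally Lipschitz with $\Delta u\in L^2_{loc}$. If $u_j\to u$ locally uniformly, with Lipschitz constants bounded on each ball, then the convergence is weak in $W^{1,2}_{loc}$. Hence $\Delta u_j\to\Delta u$ as functionals.

\subsection{Comparison theorems and the maximum principle}

For $y\in Y$ put $d_y=d(y,\cdot)$ and $c_y=\cosh d_y$. We use four standard facts.

\smallskip\noindent\emph{Bishop--Gromov inequality} \cite{Stu}. The ratio $m(B(y,R))/\int_0^R\sinh^{N-1}t\dd t$ is nonincreasing in $R$. In particular, for some $C=C(y)$,
\begin{equation}\label{eq-BG}
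m(B(y,R))\le Ce^{(N-1)R}\qquad\text{for all }R>0.
\end{equation}

\smallskip\noindent\emph{Laplacian comparison} \cite[Corollary 5.15]{Gig}, \cite{CaMo}. We have $|\nabla d_y|=1$ and $\Delta(d_y^2/2)\le1+(N-1)d_y\coth d_y$ on $Y$. By the chain rule,
\begin{equation}\label{eq-comparison}
\Gamma(c_y)=c_y^2-1,\qquad\Delta c_y\le Nc_y.
\end{equation}

\smallskip\noindent\emph{Sobolev to Lipschitz property} \cite{AGS}. If $u\in W^{1,2}_{loc}$ and $|\nabla u|\le L$, then $u$ has an $L$-Lipschitz representative.

\smallskip\noindent\emph{Strong maximum principle} \cite{GR}. A locally Lipschitz function $u$ on $Y$ that satisfies $\Delta u\ge0$ and attains its maximum is constant.

\subsection{Bochner's inequality}

Let $\Test$ be the space of bounded Lipschitz functions $f\in W^{1,2}$ with $\Delta f\in W^{1,2}$. Let $\Test_{loc}$ consist of the functions that agree on each ball with an element of $\Test$. The space $\Test$ is a dense subspace of $W^{1,2}$ and an algebra, and $\Gamma(f,g)\in W^{1,2}$ for $f,g\in\Test$ \cite{Sav}. So for $f,g\in\Test_{loc}$ we may define the functional
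\[
\mathcal B(f,g)=\tfrac12\Delta\Gamma(f,g)-\tfrac12\Gamma(f,\Delta g)-\tfrac12\Gamma(g,\Delta f)+(N-1)\Gamma(f,g)-\tfrac1N\Delta f\,\Delta g.
\]
Bochner's inequality \cite{EKS,AMS2}, in the form given by \cite{Sav,AMS1}, says that
\begin{equation}\label{eq-bochner}
\mathcal B(f,f)\ge0
\end{equation}
for $f\in\Test$. By locality it holds for $f\in\Test_{loc}$.

Two more facts come from \cite{AMS1} (see also \cite[Chapter 6]{GP}). First, each ball has a compactly supported cut-off function $\eta\in\Test$, equal to $1$ on the ball, with $\Delta\eta\in L^\infty$. Second, $\Gamma(u)\in W^{1,2}$ whenever $u\in\Lip_c$ and $\Delta u\in L^\infty$.

It follows that every locally Lipschitz solution of $\Delta f=Nf$ belongs to $\Test_{loc}$. Indeed, take cut-offs $\eta,\eta'$ with $\eta'=1$ near the support of $\eta$. By polarization, $\Gamma(\eta,f)=\Gamma(\eta,\eta'f)\in W^{1,2}$. Therefore $\Delta(\eta f)=N\eta f+f\Delta\eta+2\Gamma(\eta,f)\in W^{1,2}$, and $\eta f\in\Test$.

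\subsection{Universal covers and cocompact actions}\label{ssec-cover}

If $X$ is a compact $\RCDst(-(N-1),N)$ space, then $\tilde X$ is an $\RCDst(-(N-1),N)$ space, and the deck group acts on it properly by isomorphisms with quotient $X$ \cite{MW}.

From now on we assume only that a discrete group $G$ acts properly and cocompactly on $Y$ by isomorphisms. Fix $o\in Y$ and $D>0$ such that every point lies within distance $D$ of the orbit $Go$. The next lemma is the divergence theorem on $Y/G$.

\begin{lem}\label{lem-div}
Let $u$ be locally Lipschitz, with $u\circ\gamma-u$ constant for each $\gamma\in G$. If $\Delta u\ge0$, then $\Delta u=0$.
\end{lem}

\begin{proof}
Put $\chi_0=(D+1-d_o)^+$ and $\chi=\chi_0/\sum_\gamma\chi_0\circ\gamma$. Then $\chi\in\Lip_c$ and $\sum_\gamma\chi\circ\gamma=1$, the sums being locally finite. Changing variables in each term gives
\[
\int\Gamma(\chi,u)\dd m=\sum_\gamma\int(\chi\circ\gamma)\,\Gamma(\chi,u)\dd m=\sum_\gamma\int\chi\,\Gamma(\chi\circ\gamma^{-1},u)\dd m=0.
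\]
So the $G$-invariant measure $\Delta u$ vanishes on $\{\chi>0\}$, and the translates of this set cover $Y$.
\end{proof}

\section{Construction of a Busemann function}\label{sec-busemann}

In this section we show that maximal volume growth produces the function needed in Theorem \ref{thm-key}. Its logarithm is a Busemann function.

\begin{thm}\label{thm-exist}
Suppose that $\limsup_{R\to\infty}\frac1R\log m(B(o,R))=N-1$. Then there is a locally Lipschitz function $f_*>0$ on $Y$ with $\Delta f_*=Nf_*$ and $|\nabla f_*|=f_*$.
\end{thm}

Write $c=c_o$. By \eqref{eq-comparison}, the defect in the Laplacian comparison,
\[
\mu=Nm-c^{-1}\Delta c,
\]
is a nonnegative Radon measure. We will see that the weight $c^{1-N}$ is integrable for $\mu$ but not for $m$.

\subsection{Two integral estimates}

\begin{lem}\label{lem-finite}
We have $\int c^{1-N}\dd\mu<\infty$.
\end{lem}

\begin{proof}
Test $c\mu=Nc-\Delta c$ against $\varphi=(c^{-N}-\varepsilon)^+\in\Lip_c$, where $\varepsilon>0$. Since $\Gamma(c)=c^2-1$,
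\[
\int\varphi c\dd\mu=\int\big(N\varphi c+\Gamma(\varphi,c)\big)\dd m=N\int_{\{\varphi>0\}}\big(c^{-N-1}-\varepsilon c\big)\dd m\le N\int c^{-N-1}\dd m.
\]
The last integral is finite by \eqref{eq-BG}. Now let $\varepsilon\downarrow0$.
\end{proof}

Put $M(R)=\sup_xm(B(x,R))$, so that $m(B(o,R))\le M(R)\le m(B(o,R+D))$. The next proof is the classical submultiplicativity argument (cf.\ \cite{Man}).

\begin{lem}\label{lem-infinite}
Under the hypothesis of Theorem \ref{thm-exist}, $\int c^{1-N}\dd m=\infty$.
\end{lem}

\begin{proof}
By cocompactness and full support, $\delta=\inf_xm(B(x,1))>0$. If $z\in B(x,R+S)$, then $B(x,R+1)\cap B(z,S+1)$ contains a unit ball centered on a geodesic from $x$ to $z$. Integrating in $z$ and using Fubini's theorem, we get
\[
\delta\,m(B(x,R+S))\le\int_{B(x,R+1)}m(B(p,S+1))\dd m(p)\le M(R+1)M(S+1).
\]
Thus the nondecreasing function $A(R)=M(R+2)/\delta$ satisfies $A(R+S)\le A(R)A(S)$. For every $R>0$ it follows that
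\[
N-1=\limsup_{t\to\infty}\frac{\log A(t)}t\le\frac{\log A(R)}R.
\]
Hence $m(B(o,R+D+2))\ge\delta e^{(N-1)R}$, and
\[
\int c^{1-N}\dd m\ge\int e^{-(N-1)d_o}\dd m=(N-1)\int_0^\infty e^{-(N-1)t}\,m(B(o,t))\dd t=\infty.\qedhere
\]
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm-exist}]
The function $\log c$ is $1$-Lipschitz. So for every integer $j\ge1$, Fubini's theorem and Lemma \ref{lem-finite} give
\[
\int\mu(B(x,j))\,c(x)^{1-N}\dd m(x)\le e^{(N-1)j}M(j)\int c^{1-N}\dd\mu<\infty.
\]
By Lemma \ref{lem-infinite} there is a point $x_j\notin B(o,j)$ with $\mu(B(x_j,j))<1/j$. Choose $\gamma_j\in G$ with $d(\gamma_jo,x_j)\le D$, and set
\[
\varepsilon_j=1/c(\gamma_jo),\qquad f_j=\varepsilon_j\,c\circ\gamma_j,\qquad\mu_j=(\gamma_j^{-1})_\sharp\mu.
\]
Then $\varepsilon_j\to0$, and $\mu_j(B(o,j-D))<1/j$ for $j>D$. Moreover $\Gamma(f_j)=f_j^2-\varepsilon_j^2$, and
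\[
\Delta f_j=Nf_j-f_j\mu_j,\qquad\Delta(f_j^2)=2(N+1)f_j^2-2\varepsilon_j^2-2f_j^2\mu_j.
\]
The functions $\log f_j$ are $1$-Lipschitz and vanish at $o$. Along a subsequence, therefore, $f_j$ converges locally uniformly to a locally Lipschitz function $f_*>0$. In the limit,
\[
\Delta f_*=Nf_*,\qquad\Delta(f_*^2)=2(N+1)f_*^2.
\]
The Leibniz rule gives $\Delta(f_*^2)=2Nf_*^2+2\Gamma(f_*)$, so $\Gamma(f_*)=f_*^2$.
\end{proof}

\section{The space of coordinate functions}\label{sec-V}

In this section we study
\[
V=\big\{f\colon Y\to\RR\text{ locally Lipschitz}\ \big|\ \Delta f=Nf,\ \ f^2-\Gamma(f)\text{ is a.e.\ constant}\big\}.
\]
Recall that $V\subset\Test_{loc}$. For $f,g\in V$ put $Q(f,g)=fg-\Gamma(f,g)$ and $Q(f)=Q(f,f)$. The Leibniz rule gives
\begin{equation}\label{eq-square}
\tfrac12\Delta(f^2)=Nf^2+\Gamma(f)=(N+1)f^2-Q(f).
\end{equation}
The group $G$ enters only in Subsection \ref{ssec-lorentz}.

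\subsection{The bilinear form}

\begin{prop}\label{prop-linear}
For $f,g\in V$ the function $Q(f,g)$ is a.e.\ constant. Consequently $V$ is a vector space, and $Q$ is a symmetric bilinear form on it.
\end{prop}

\begin{proof}
Let $f\in V$. Since $\Delta\Gamma(f)=\Delta(f^2)$, equation \eqref{eq-square} shows that
\[
\mathcal B(f,f)=Nf^2+\Gamma(f)-N\Gamma(f)+(N-1)\Gamma(f)-Nf^2=0.
\]
By \eqref{eq-bochner}, evaluating $\mathcal B$ at a nonnegative $\varphi\in\Lip_c$ gives a positive semidefinite bilinear form on $\Test_{loc}$. The Cauchy--Schwarz inequality then yields $\mathcal B(f,v)=0$ for every $v\in\Test_{loc}$.

For $g,v\in\Test_{loc}$, expand $\Gamma(f,gv)=g\Gamma(f,v)+v\Gamma(f,g)$ and $\Delta(gv)=g\Delta v+v\Delta g+2\Gamma(g,v)$ in the definition of $\mathcal B$. The Leibniz rule gives
\begin{align*}
\mathcal B(f,gv)={}&g\,\mathcal B(f,v)+v\,\mathcal B(f,g)-\tfrac2N\Delta f\,\Gamma(g,v)\\
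&+\Gamma(g,\Gamma(f,v))+\Gamma(v,\Gamma(f,g))-\Gamma(f,\Gamma(g,v)).
\end{align*}
All three terms containing $\mathcal B$ vanish, so
\[
\Gamma(g,\Gamma(f,v))+\Gamma(v,\Gamma(f,g))-\Gamma(f,\Gamma(g,v))=2f\,\Gamma(g,v).
\]
If $g\in V$ as well, we may exchange $f$ and $g$. Adding the two identities, we find
\[
\Gamma(v,\Gamma(f,g))=f\,\Gamma(g,v)+g\,\Gamma(f,v)=\Gamma(v,fg).
\]
So the function $q=Q(f,g)\in W^{1,2}_{loc}$ satisfies $\Gamma(v,q)=0$ for all $v\in\Test$, and by density for all $v\in W^{1,2}$. Taking $v=\eta q$ with $\eta$ a cut-off function gives $|\nabla q|=0$. By the Sobolev to Lipschitz property, $q$ is constant.
\end{proof}

\subsection{An upper bound for the dimension}

For $f\in V$ we have $f^2-Q(f)=\Gamma(f)\ge0$ almost everywhere. By continuity,
\begin{equation}\label{eq-pointwise}
f(y)^2\ge Q(f)\qquad\text{for every }y\in Y.
\end{equation}
Let $V_y=\{f\in V\mid f(y)=0\}$.

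\begin{prop}\label{prop-dim}
For every $y\in Y$, the form $-Q$ is an inner product on $V_y$, and $\dim V_y\le N$. If $\dim V_y=N$, then every orthonormal basis $f_1,\dots,f_N$ of $V_y$ satisfies
\begin{equation}\label{eq-distance}
1+f_1^2+\dots+f_N^2=\cosh^2d_y.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq-pointwise}, $Q\le0$ on $V_y$. Suppose that $f\in V_y$ and $Q(f)=0$. Then $|\nabla f|=|f|$, so $\log(f^2+\varepsilon)$ is $2$-Lipschitz for every $\varepsilon>0$. Thus $f^2\le\varepsilon e^{2d_y}$, and $f=0$. This proves the first claim.

Now let $f_1,\dots,f_k\in V_y$ be orthonormal, with $k\ge N$. It suffices to show that $k=N$ and that
\[
w=(1+f_1^2+\dots+f_k^2)^{1/2}
\]
equals $c_y$. Orthonormality means that $\Gamma(f_i,f_j)=f_if_j+\delta_{ij}$. Together with \eqref{eq-square}, this gives
\[
\Gamma(w^2)=4w^2(w^2-1),\qquad\tfrac12\Delta(w^2)=(N+1)(w^2-1)+k.
\]
By the chain rule,
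\begin{equation}\label{eq-w}
\Gamma(w)=w^2-1,\qquad\Delta\log w=N-1+\frac{k-N+1}{w^2}.
\end{equation}
The first identity shows that $\arcosh(w+\varepsilon)$ is $1$-Lipschitz for every $\varepsilon>0$. Letting $\varepsilon\downarrow0$ and using $w(y)=1$, we obtain $w\le c_y$.

On the other hand, \eqref{eq-comparison} gives $\Delta\log c_y\le N-1+c_y^{-2}$. Therefore
\[
\Delta\log\frac w{c_y}\ge\frac{k-N}{w^2}+\frac1{w^2}-\frac1{c_y^2}\ge\frac{k-N}{w^2}\ge0.
\]
The function $\log(w/c_y)$ is nonpositive and vanishes at $y$. By the strong maximum principle it vanishes identically. So $w=c_y$, and the last display forces $k=N$.
\end{proof}

\subsection{The dimension is maximal}\label{ssec-lorentz}

The group $G$ acts on $V$ by composition and preserves $Q$. Under the hypotheses of Theorem \ref{thm-key} we have $f_*\in V$ and $Q(f_*)=0$. Since $f_*>0$, each $V_y$ is a hyperplane in $V$. We write $\dim V=k+1$, where $k\le N$ by Proposition \ref{prop-dim}.

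\begin{prop}\label{prop-lorentz}
Under the hypotheses of Theorem \ref{thm-key}, we have $k=N$, and $Q$ has signature $(+,-,\dots,-)$. If $f_0,\dots,f_N$ is an orthonormal basis of $V$ with $Q(f_0)=1$, then
\begin{equation}\label{eq-kernel}
f_0(x)f_0(y)-\sum_{i=1}^Nf_i(x)f_i(y)=\cosh d(x,y)\qquad\text{for all }x,y\in Y.
\end{equation}
\end{prop}

\begin{proof}
We first show that $Q$ is nondegenerate. Its kernel meets each $V_y$ only in $0$, because $Q$ is definite on $V_y$. So a nonzero kernel would be a line spanned by a function $f$ without zeros, and we may assume $f>0$. This line is $G$-invariant, so $\log f\circ\gamma-\log f$ is constant for each $\gamma\in G$. But $Q(f)=0$ gives $\Delta\log f=N-1>0$, contradicting Lemma \ref{lem-div}.

The form $Q$ is negative definite on a hyperplane, but not on $V$, since $Q(f_*)=0$. Hence its signature is $(+,-,\dots,-)$. Given an orthonormal basis $f_0,\dots,f_k$ with $Q(f_0)=1$, put
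\[
E(x,y)=f_0(x)f_0(y)-\sum_{i=1}^kf_i(x)f_i(y),\qquad F(x)=E(x,x).
\]
The number $E(x,y)$ is the dual form of $Q$ applied to the evaluation functionals at $x$ and $y$. It therefore does not depend on the basis. In particular, $F$ is $G$-invariant.

Given $y$, we can choose the basis with $f_1,\dots,f_k\in V_y$. Then $F(y)=f_0(y)^2\ge1$ by \eqref{eq-pointwise}. So $F\ge1$ everywhere, and \eqref{eq-square} gives
\[
\tfrac12\Delta F=(N+1)F-(k+1)=(N+1)(F-1)+(N-k).
\]
Both terms on the right are nonnegative. By Lemma \ref{lem-div} they vanish, so $k=N$ and $F\equiv1$.

Finally, fix $y$ and again take $f_1,\dots,f_N\in V_y$. From $F\equiv1$ and \eqref{eq-distance} we get $f_0^2=c_y^2$. As $Y$ is connected, either $f_0=c_y$ or $f_0=-c_y$. In both cases $E(x,y)=f_0(x)f_0(y)=\cosh d(x,y)$.
\end{proof}

\section{Proof of Theorems \ref{thm-main} and \ref{thm-key}}\label{sec-proof}

Proposition \ref{prop-lorentz} embeds $Y$ in hyperbolic space. It remains to identify the image and the measure.

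\begin{proof}[Proof of Theorem \ref{thm-key}]
By Proposition \ref{prop-lorentz}, $N$ is an integer. Choose a basis as in that proposition. Since $f_0^2\ge1$, we may assume that $f_0>0$. Realize $\HH^N$ as
\[
\{(x_0,\dots,x_N)\in\RR^{N+1}\mid x_0^2-x_1^2-\dots-x_N^2=1,\ x_0>0\}.
\]
Then \eqref{eq-kernel} says that $\Phi=(f_0,\dots,f_N)$ is an isometric embedding of $Y$ into $\HH^N$. As $Y$ is proper, $\nu=\Phi_\sharp m$ is a Radon measure, and its support is the closed set $\Phi(Y)$.

In the global coordinates $x_1,\dots,x_N$, the Laplace--Beltrami operator of $\HH^N$ is
\[
\Delta_{\HH^N}=\sum_{i,j=1}^N(\delta_{ij}+x_ix_j)\,\partial_i\partial_j+N\sum_{i=1}^Nx_i\,\partial_i.
\]
For $1\le i,j\le N$ we have $\Gamma(f_i,f_j)=\delta_{ij}+f_if_j$ and $\Delta f_i=Nf_i$. So \eqref{eq-chain} gives $\Delta(\psi\circ\Phi)=(\Delta_{\HH^N}\psi)\circ\Phi$ for every $\psi\in C_c^\infty(\HH^N)$. Since $\psi\circ\Phi$ has compact support,
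\[
\int\Delta_{\HH^N}\psi\dd\nu=\int\Delta(\psi\circ\Phi)\dd m=0.
\]
By Weyl's lemma, $\nu=\theta\,\mathcal H^N$ for a smooth harmonic function $\theta\ge0$. As $\nu\ne0$, the classical maximum principle gives $\theta>0$ everywhere. Hence $\Phi$ is onto.

Through $\Phi$, the group $G$ now acts cocompactly on $\HH^N$ by isometries preserving $\nu$. So $\theta$ is invariant and attains its maximum. It is therefore a constant $a>0$, and $\Phi$ is the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $X$ is a point, then $h(X)=0$ and there is nothing to prove. Otherwise take $Y=\tilde X$, and let $G$ be the deck group, as in Subsection \ref{ssec-cover}. The bound $h(X)\le N-1$ follows from \eqref{eq-BG}. If equality holds, Theorem \ref{thm-exist} provides $f_*$, and Theorem \ref{thm-key} identifies $\tilde X$. Conversely, a ball of radius $R$ in $(\HH^N,d_{\HH^N},a\mathcal H^N)$ has measure proportional to $\int_0^R\sinh^{N-1}t\dd t$, which gives $h(X)=N-1$.
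\end{proof}

\begin{rmk}
We did not use that $Y$ is simply connected or that $G$ acts freely. The argument therefore applies unchanged to any normal cover of a compact $\RCDst(-(N-1),N)$ space, and to proper cocompact actions with fixed points.
\end{rmk}

\begin{thebibliography}{CDNPSW}

\bibitem[AGS]{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. \textbf{163} (2014), 1405--1490.

\bibitem[AMS1]{AMS1} L.~Ambrosio, A.~Mondino and G.~Savar\'e, \emph{On the Bakry--\'Emery condition, the gradient estimates and the local-to-global property of $\RCDst(K,N)$ metric measure spaces}, J. Geom. Anal. \textbf{26} (2016), 24--56.

\bibitem[AMS2]{AMS2} L.~Ambrosio, A.~Mondino and G.~Savar\'e, \emph{Nonlinear diffusion equations and curvature conditions in metric measure spaces}, Mem. Amer. Math. Soc. \textbf{262} (2019).

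\bibitem[Bak]{Bak} D.~Bakry, \emph{Transformations de Riesz pour les semi-groupes sym\'etriques II}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985.

\bibitem[CaMi]{CaMi} F.~Cavalletti and E.~Milman, \emph{The globalization theorem for the curvature-dimension condition}, Invent. Math. \textbf{226} (2021), 1--137.

\bibitem[CaMo]{CaMo} F.~Cavalletti and A.~Mondino, \emph{New formulas for the Laplacian of distance functions and applications}, Anal. PDE \textbf{13} (2020), 2091--2147.

\bibitem[CRX]{CRX} L.~Chen, X.~Rong and S.~Xu, \emph{Quantitative volume space form rigidity under lower Ricci curvature bound I}, J. Differential Geom. \textbf{113} (2019), 227--272.

\bibitem[CDNPSW]{CDNPSW} C.~Connell, X.~Dai, J.~N\'u\~nez-Zimbr\'on, R.~Perales, P.~Su\'arez-Serrato and G.~Wei, \emph{Maximal volume entropy rigidity for $\RCDst(-(N-1),N)$ spaces}, J. London Math. Soc. \textbf{104} (2021), 1615--1681; arXiv:1809.06909.

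\bibitem[EKS]{EKS} M.~Erbar, K.~Kuwada and K.-T.~Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. \textbf{201} (2015), 993--1071.

\bibitem[Gig]{Gig} N.~Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. \textbf{236} (2015), no.~1113.

\bibitem[GM]{GM} N.~Gigli and F.~Marconi, \emph{A general splitting principle on $\RCD$ spaces and applications to spaces with positive spectrum}, arXiv:2312.06252.

\bibitem[GP]{GP} N.~Gigli and E.~Pasqualetto, \emph{Lectures on nonsmooth differential geometry}, SISSA Springer Series 2, Springer, 2020.

\bibitem[GR]{GR} N.~Gigli and C.~Rigoni, \emph{A note about the strong maximum principle on $\RCD$ spaces}, Canad. Math. Bull. \textbf{62} (2019), 259--266.

\bibitem[HPW]{HPW} C.~He, P.~Petersen and W.~Wylie, \emph{Warped product rigidity}, Asian J. Math. \textbf{19} (2015); arXiv:1110.2455.

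\bibitem[Jia]{Jia} Y.~Jiang, \emph{Maximal bottom of spectrum or volume entropy rigidity in Alexandrov geometry}, Math. Z. \textbf{291} (2019); arXiv:1702.04461.

\bibitem[Ket]{Ket} C.~Ketterer, \emph{Obata's rigidity theorem for metric measure spaces}, Anal. Geom. Metr. Spaces \textbf{3} (2015), 278--295.

\bibitem[LW]{LW} F.~Ledrappier and X.~Wang, \emph{An integral formula for the volume entropy with applications to rigidity}, J. Differential Geom. \textbf{85} (2010), 461--477.

\bibitem[Li]{Li} Z.~Li, \emph{The globalization theorem for $\mathsf{CD}(K,N)$ on locally finite spaces}, Ann. Mat. Pura Appl. \textbf{203} (2024).

\bibitem[Liu]{Liu} G.~Liu, \emph{A short proof to the rigidity of volume entropy}, Math. Res. Lett. \textbf{18} (2011), 151--153.

\bibitem[Man]{Man} A.~Manning, \emph{Topological entropy for geodesic flows}, Ann. of Math. \textbf{110} (1979), 567--573.

\bibitem[MN]{MN} A.~Mondino and A.~Naber, \emph{Structure theory of metric measure spaces with lower Ricci curvature bounds}, J. Eur. Math. Soc. \textbf{21} (2019), 1809--1854.

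\bibitem[MW]{MW} A.~Mondino and G.~Wei, \emph{On the universal cover and the fundamental group of an $\RCDst(K,N)$-space}, J. Reine Angew. Math. \textbf{753} (2019), 211--237.

\bibitem[Pet]{Pet} P.~Petersen, \emph{On eigenvalue pinching in positive Ricci curvature}, Invent. Math. \textbf{138} (1999), 1--21.

\bibitem[Sav]{Sav} G.~Savar\'e, \emph{Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $\RCD(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 1641--1661.

\bibitem[Stu]{Stu} K.-T.~Sturm, \emph{On the geometry of metric measure spaces II}, Acta Math. \textbf{196} (2006), 133--177.

\bibitem[Tas]{Tas} Y.~Tashiro, \emph{Complete Riemannian manifolds and some vector fields}, Trans. Amer. Math. Soc. \textbf{117} (1965), 251--275.

\bibitem[WY]{WY} G.~Wu and R.~Ye, \emph{A note on Obata's rigidity theorem I}, arXiv:1203.5307.

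\end{thebibliography}

\end{document}
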